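# Odd modular degree via real fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yazdani determined the possible levels of an absolutely simple modular abelian variety with odd congruence number. We give a short proof of a stronger theorem. A cup-product argument reduces the problem to elliptic curves. The shape of the level then follows from the fact that an Atkin–Lehner involution rarely has a real fixed point. The proof needs only odd modular degree and does not use absolute simplicity, so it also proves a conjecture of Yazdani.

## 1. Introduction

Let $f=\sum a_ne^{2\pi inz}$ be a newform in $S=S_2(\Gamma_0(N))$. Let $S_f$ be the span of its Galois conjugates, and let $A$ be the associated optimal quotient of $J_0(N)$.

The *modular degree* of $A$ is the exponent of the kernel of $A^\vee\to J_0(N)\to A$. For an elliptic curve this is the degree of $X_0(N)\to A$. The *congruence number* of $A$ is the index of $(S(\mathbb Z)\cap S_f)\oplus(S(\mathbb Z)\cap S_f^\perp)$ in the lattice $S(\mathbb Z)$ of forms with integer coefficients.

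### Known results

Calegari and Emerton [CE] proved that an elliptic curve of odd modular degree has even analytic rank and at most two odd primes of bad reduction. The best classification of levels we know of is due to Yazdani [Y1, Y2].

> **Yazdani's theorem.** Suppose $A$ is absolutely simple and has odd congruence number. Then $N$ is a prime power or one of $pq$, $2p$, $4p^b$, $8p^b$, with $p,q$ distinct odd primes. If $N=pq$, the primes can be ordered so that $p\equiv\pm3\pmod 8$ and $q\equiv3\pmod4$. If $N=2p$, then $p\equiv5,7$ or $13\pmod{16}$.

Absolute simplicity is not needed there for squarefree $N$. The case $4\mid N$ is only partly treated in [Y1] and is completed in [Y2]. Conjecture 1 of [Y1] predicts the same list of levels for every $A$ of odd modular degree.

Yazdani's proof computes the orders of cuspidal divisor classes and the Hecke action on them, and uses these to produce Eisenstein congruences. Nonsquarefree levels require Ribet's theorems on inner twists and potentially good reduction. The passage to odd modular degree, available when $4\nmid N$, uses the comparison theorem of Agashe, Ribet and Stein [ARS].

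### What is new

**Theorem 1.** *Suppose $A$ has odd modular degree, as it does if its congruence number is odd. Then $f$ has even analytic rank. If $N$ is not a prime power, then $A$ is an elliptic curve with a rational point of order $2$, and one of the following holds, with $p,q$ distinct odd primes:*

1. *$N=pq$, with $p\equiv\pm3\pmod8$ and $q\equiv3\pmod4$;*
2. *$N=2p$, with $p\equiv7\pmod{16}$;*
3. *$N=4p^b$, with $b\ge1$;*
4. *$N=24$.*

This contains Yazdani's theorem and proves his conjecture. It also shows that $\dim A=1$ away from prime-power levels, and it reduces the family $8p^b$ to the single level $24$.

The proof occupies §§2–5. It uses no Eisenstein ideals, no structure theory of the cuspidal group, no inner twists, and only the elementary direction of [ARS], which we reprove. The shape of $N$ comes from a parity argument and $2\times2$ matrices. The congruences need, in addition, one eta quotient.

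Section 6, which is not needed for Theorem 1, proves three complements.

**Theorem 2.**

1. *Every elliptic curve $E/\mathbb Q$ of odd modular degree has $L(E,1)\neq0$, and hence has rank $0$.*
2. *In case 1 of Theorem 1, $p\equiv q\equiv3\pmod8$ unless $N=15$ or $21$.*
3. *In case 3 of Theorem 1, $b=1$ unless $N=36$.*

For odd congruence number, rank $0$ is due to Yazdani and to Kazalicki and Kohen [KK]; see [KS] for a recent refinement at prime level. Part 2 is due to Yazdani. Theorem 1 and part 3 confirm the pattern $2p,4p,pq$ observed in tables in [CE], apart from prime powers, $24$ and $36$.

**Sources of ideas.** Letting Atkin–Lehner involutions act on the elliptic curve, and twisting when $p^2\mid N$, come from [CE]. The signs of $w_N$ and $w_2$ are found as in [Y1]. Lemma 1 is a topological form of a familiar fact about polarizations and double covers [Mu]. Fixed-point criteria like those of Lemma 2 go back to Ogg [O1, O2], and the eta quotient of §5 underlies the cuspidal computations in [O1, Y1]. Real components were related to the modular degree in [CE] and [DK]. The winding of real arcs used in §6 goes back to [MS].

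### Notation and standard facts

Put $X=X_0(N)$, and let $t$ be the number of primes dividing $N$. Write $d\parallel N$ if $d\mid N$ and $\gcd(d,N/d)=1$. Complex conjugation on $X$ is $c:z\mapsto-\bar z$.

For $d\parallel N$, the Atkin–Lehner involution $w_d$ is represented by the integer matrices
$$\begin{pmatrix}da&b\\ Nk&da'\end{pmatrix}\quad\text{of determinant }d,$$
which form a coset of $\Gamma_0(N)$. The $w_d$ are defined over $\mathbb Q$ and form a group $W\cong(\mathbb Z/2)^t$. Each $w_d$ acts on $S_f$ by a sign $\varepsilon_d$. For a prime $\ell\mid N$ we have $a_{\ell n}=a_\ell a_n$, where $a_\ell=-\varepsilon_\ell$ if $\ell\parallel N$ and $a_\ell=0$ otherwise [AL].

A cusp given by a reduced fraction with denominator $k$ has *type* $\gcd(k,N)$. The cusps of type $m$ are represented by reduced fractions $a/m$, and are classified by $a$ modulo $\gcd(m,N/m)$. In particular, the rational cusp $w_d\infty$ is the only cusp of type $N/d$.

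## 2. Reduction to elliptic curves

Identify $S$ with $H^1(X,\mathbb R)$ by $g\mapsto\operatorname{Re}(2\pi i\,g\,dz)$, and put $H=H^1(X,\mathbb Z)$. The cup product is unimodular on $H$, and it is a multiple of the imaginary part of the Petersson product.

The orthogonal projection $\rho:S\to S_f$ lies in $\mathbb T\otimes\mathbb Q$, where $\mathbb T$ is the Hecke algebra. With $H_1=H_1(X,\mathbb Z)$, the kernel of $A^\vee\to A$ is $\rho H_1/(H_1\cap\rho H_1)$. So, by duality, the modular degree is the least $\delta\geq 1$ with $\delta\rho H\subset H$.

If $r$ is the congruence number, then $r\rho$ preserves $S(\mathbb Z)$. The pairing $(T,g)\mapsto a_1(Tg)$ on $\mathbb T\times S(\mathbb Z)$ is perfect, so $r\rho\in\mathbb T$ and $\delta\mid r$. Thus odd congruence number implies odd modular degree.

**From now on we assume that $\delta$ is odd.**

**Lemma 1.** *If a holomorphic involution $w\ne1$ of $X$ acts trivially on $S_f$, then $\dim A=1$ and $w$ has no fixed point.*

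*Proof.* Put $M=H\cap S_f$ and $M'=H\cap S_f^\perp$. The orthogonal sum $M\oplus M'$ contains $\delta H$, so it has odd index in $H$. Hence the cup product is nondegenerate on $M/2M$. This space has dimension $2g$, where $g=\dim A$.

View $\alpha\in M$ as a harmonic form, and define $h_\alpha:X\to\mathbb R/\mathbb Z$ by $h_\alpha(x)=\int_\infty^x\alpha$. Since $w^*\alpha=\alpha$, the difference $h_\alpha\circ w-h_\alpha$ is a constant $\lambda(\alpha)$. Since $w^2=1$, we have $2\lambda(\alpha)=0$. So $\lambda$ is a linear form on $M/2M$.

If $\lambda(\alpha)=\lambda(\beta)=0$, the map $(h_\alpha,h_\beta):X\to(\mathbb R/\mathbb Z)^2$ factors through $X/w$. Its degree $\int_X\alpha\wedge\beta$ is therefore even. Thus $\ker\lambda$ is totally isotropic, and
$$2g-1\le\dim\ker\lambda\le g.$$
Hence $g=1$ and $\lambda\ne0$. A fixed point of $w$ would force $\lambda=0$. ∎

The involution $w_N$ fixes $i/\sqrt N$. So $\varepsilon_N=-1$, and $f$ has even analytic rank.

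**Through §5, assume $t\ge2$.** Then some $w_d\ne1$ has $\varepsilon_d=1$, so $A$ is an elliptic curve $E=\mathbb C/\Lambda$. Its parametrization
$$\varphi:X\to E,\qquad \varphi(z)=2\pi i\int_{i\infty}^z f(\tau)\,d\tau \bmod\Lambda,$$
has odd degree $\delta$ and commutes with complex conjugation. Put $P_d=\varphi(w_d\infty)\in E(\mathbb Q)$. Comparing derivatives and values at $\infty$ gives
$$\varphi\circ w_d=\varepsilon_d\,\varphi+P_d. \tag{1}$$

For a prime $\ell\mid N$, the Fourier expansion gives $\sum_{j=0}^{\ell-1}\varphi\big((z+j)/\ell\big)=a_\ell\,\varphi(z)$. Suppose $\ell$ divides $m=N/d$, and take $z=1/m$. Every cusp $(1+jm)/(\ell m)$ has type $m$, so
$$(\ell-a_\ell)P_d=0\qquad\text{for every prime }\ell\mid N/d. \tag{2}$$

Let $E^0$ be the image of $\mathbb R$ in $E$. It is the identity component of $E(\mathbb R)$ and has index at most $2$. If the index is $2$, then $\Lambda=(\Lambda\cap\mathbb R)\oplus(\Lambda\cap i\mathbb R)$, so $E^0$ meets the image of $i\mathbb R$ only in $0$.

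## 3. Fixed points

The next lemma concerns $X$ alone.

**Lemma 2.** *Let $1<d\parallel N$ and $m=N/d$.*

*(a) If $-d$ is a square modulo $m$, then $w_d$ has a fixed point. If $d$ is a square modulo $m$, then $cw_d$ has a fixed point.*

*(b) Suppose $d\ne2,4$. If $w_d$ has a fixed point, then $-d$ is a square modulo $m$. If it has a real fixed point, then $m\le2$.*

*Proof.* (a) If $\mp d$ is a square modulo $m$, solve $da^2+bm=\mp1$. The matrix
$$\mu=\begin{pmatrix}da&b\\ N&-da\end{pmatrix}$$
has determinant $\pm d$. In the first case it represents $w_d$ and fixes $(da+i\sqrt d)/N$. In the second case $z\mapsto\mu\bar z$ represents $w_dc=cw_d$ and fixes the semicircle $|Nz-da|^2=d$ pointwise.

(b) Some matrix $\mu$ representing $w_d$ fixes a lift $z$ of the fixed point. Then $\mu^2/d\in\Gamma_0(N)$ fixes a cusp or a point of the upper half-plane, so its trace is at most $2$. This says $(\operatorname{tr}\mu)^2\le4d$.

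Since $d\mid\operatorname{tr}\mu$, either $\operatorname{tr}\mu=0$, or $d=3$ and $\operatorname{tr}\mu=\pm3$. In the latter case replace $\mu$ by $\mu^3/3$, which has trace $0$. Now $\mu^2=-d$, and $z$ is not a cusp. As $\mu$ is upper triangular modulo $m$, its upper left entry is a square root of $-d$ modulo $m$.

If the point is real, then $\sigma\bar z=z$ for some $\sigma\in\Gamma_0(N)\operatorname{diag}(-1,1)$. The column vectors $(z,1)$ and $(\bar z,1)$ are eigenvectors of $\mu$ with opposite eigenvalues $\pm i\sqrt d$. The real matrix $\sigma$ exchanges the two eigenlines. Hence
$$\sigma\mu=-\mu\sigma.$$
Modulo $m$, both matrices are invertible and upper triangular. Comparing upper left entries gives $2\equiv0\pmod m$. ∎

Odd degree lets us lift fixed points from $E$ to $X$.

**Lemma 3.** *If a subgroup $G$ of $W\times\langle c\rangle$ fixes a point of $E$, then it fixes a point of $X$.*

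*Proof.* The $2$-group $G$ permutes the fibre over that point and preserves multiplicities. The multiplicities have odd sum, so some orbit has size $1$. ∎

**Proposition 4.**

*(a) Let $w\neq1$ be a holomorphic involution of $X$ with $\varphi\circ w=\varphi+P$. Then $P$ has order $2$, and $w$ has no fixed point. If $E(\mathbb R)$ is disconnected and $P\in E^0$, then $cw$ has no fixed point either.*

*(b) If $d>1$ and $\varepsilon_d=1$, then $P_d$ has order $2$ and $-d$ is not a square modulo $N/d$. If $2\parallel N$, then $\varepsilon_2=1$.*

*(c) If $\varepsilon_d=-1$, the following are equivalent:*

- *(i) $N/d\le2$ or $d=4$;*
- *(ii) $d$ is a square modulo $N/d$;*
- *(iii) $P_d\in E^0$.*

*Proof.* (a) We have $2P=0$ because $w^2=1$. We have $P\ne0$ because a map of odd degree cannot factor through $X/w$. So $w$ has no fixed point. If $P\in E^0$ and $cw$ fixes $x$, then $P=\varphi(x)-\overline{\varphi(x)}$ also lies in the image of $i\mathbb R$. When $E(\mathbb R)$ is disconnected, this forces $P=0$, a contradiction.

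(b) The first statement follows from (a) and Lemma 2(a). If $2\parallel N$, it gives $\varepsilon_{N/2}=-1$, since every integer is a square modulo $2$. Hence $\varepsilon_2=\varepsilon_N\varepsilon_{N/2}=1$.

(c) Clearly (i) implies (ii). Given (ii), $cw_d$ fixes some $x$, and (1) gives $P_d=\varphi(x)+\overline{\varphi(x)}\in E^0$.

Given (iii), write $P_d=2Q$ with $Q\in E^0$. Both $c$ and $w_d$ fix $Q$. By Lemma 3, $w_d$ has a real fixed point on $X$. Since $d\ne2$ by (b), Lemma 2(b) gives (i). ∎

In particular, $E$ has a rational point of order $2$, and $P_N\in E^0$.

## 4. The shape of the level

**Step 1. If $p$ is an odd prime and $p^2\mid N$, then $N=4p^b$.**

Write $N=p^bd$ with $p\nmid d$, so that $d>1$. Since $a_p=0$, relation (2) gives $pP_d=0$. So $P_d$ has odd order. It therefore lies in $E^0$, and $\varepsilon_d=-1$ by Proposition 4(b). Proposition 4(c) now gives $d=4$.

**Step 2. We have $t=2$.**

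By (1), the map
$$\theta:W\to\{\pm1\}\times E(\mathbb R)/E^0,\qquad w_d\mapsto(\varepsilon_d,\ P_d\bmod E^0),$$
is a homomorphism to a group of order at most $4$. If $w_d\in\ker\theta$, then $\theta(w_{N/d})=\theta(w_N)=(-1,0)$. By Proposition 4(c), $d\le2$ or $N/d=4$. Thus $\ker\theta$ has order at most $2$, and it is trivial unless $2\parallel N$ or $4\parallel N$.

Suppose $t\ge3$. Then $t=3$, the group $E(\mathbb R)$ is disconnected, and $\ker\theta=\{1,w_d\}$ with $d>1$. By Step 1, $(N,d)$ is $(4pq,pq)$ or $(2pq,2)$. By Proposition 4(a) and Lemma 2(a), neither $d$ nor $-d$ is a square modulo $N/d$.

For $N=4pq$ this is impossible, since one of $\pm pq$ is $1$ modulo $4$.

For $N=2pq$ we have $\varepsilon_2=1$ and $\varepsilon_N=-1$. So we may assume $\varepsilon_p=\varepsilon_{2p}=-1$ and $\varepsilon_q=\varepsilon_{2q}=1$. By Proposition 4(c), both $p$ and $2p$ are nonsquares modulo $q$. By Proposition 4(b), both $-q$ and $-2q$ are nonsquares modulo $p$. Hence $d=2$ is a square modulo $pq$, a contradiction.

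**Step 3. If $8\mid N$, then $N=24$.**

By Steps 1 and 2, $N=2^ap$ and $\theta$ is injective. So $E(\mathbb R)$ is disconnected, and some $P_d$ of order $2$ lies outside $E^0$.

The translation $s:z\mapsto z+\frac12$ normalizes $\Gamma_0(N)$ whenever $4\mid N$. It satisfies $\varphi\circ s=-\varphi$, because $a_n=0$ for even $n$. Put $v=sw_Nsw_N$. By (1),
$$\varphi\circ v=\varphi-2P_N .$$
The automorphism $v$ is represented by
$$\nu=\begin{pmatrix}1&1/2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\N/2&1\end{pmatrix}=\begin{pmatrix}1+N/4&1/2\\N/2&1\end{pmatrix}.$$
This matrix is not in $\Gamma_0(N)$, but $\nu^2=(2+N/4)\nu-1$ is. So $v$ is a nontrivial involution. By Proposition 4(a), $P_N$ has order $4$, and neither $v$ nor $cv$ has a fixed point.

Suppose $16\mid N$. The cusp $v(1/4)=(3+N/4)/(4+N/2)$ has type $4$, so it equals $1/4$ or $-1/4=c(1/4)$. Then $v$ or $cv$ fixes $1/4$, a contradiction. Hence $N=8p$.

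Finally, $P_N$ and $P_d$ generate a subgroup of order $8$ in $E(\mathbb Q)$. If $3\nmid N$, this subgroup would inject into $E(\mathbb F_3)$, which has at most $7$ points. So $p=3$.

We have shown that $N$ is $pq$, $2p$, $4p^b$ or $24$.

## 5. The congruences

We use the classical criterion for eta quotients [Li, §3.2]. For integers $r_k$, the product $\prod_{k\mid N}\eta(kz)^{r_k}$ lies in $\mathbb Q(X)$ provided that
$$\sum r_k=0,\qquad \sum kr_k\equiv\sum (N/k)r_k\equiv0\pmod{24},\qquad \prod k^{r_k}\in\mathbb Q^{\times2}.$$

**Lemma 5.** *Let $N=\ell m$ with $\ell,m$ distinct primes. If $n=(\ell-1)(m+1)/16$ is an integer, then $n(P_\ell+P_N-P_m)\ne0$.*

*Proof.* By the criterion,
$$u=\left(\frac{\eta(z)\,\eta(mz)}{\eta(\ell z)\,\eta(Nz)}\right)^3$$
lies in $\mathbb Q(X)$. It has order $-2n$ at $\infty$, and no zeros or poles outside the cusps.

Put $F_k(z)=(k\operatorname{Im}z)^{1/4}|\eta(kz)|$. Since $F_1$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, $w_\ell$ exchanges $F_1$ with $F_\ell$ and $F_m$ with $F_N$, and symmetrically for $w_m$. From $|u|=\ell^{3/2}\big(F_1F_m/(F_\ell F_N)\big)^3$ we get
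$$u\circ w_m=\pm u,\qquad u\cdot(u\circ w_\ell)=\pm\ell^3,$$
because an element of $\mathbb Q(X)$ of constant absolute value is a rational constant. So the norm $U\in\mathbb Q(E)$ of $u$ has divisor $2D$, where
$$D=n\big([P_\ell]+[P_N]-[P_m]-[0]\big).$$

If $n(P_\ell+P_N-P_m)=0$, then $D$ is principal. So $U=kh^2$ with $k\in\mathbb Q^\times$ and $h\in\mathbb Q(E)$. The involution $w_\ell$ preserves $\mathbb Q(E)$, so it commutes with the norm. Taking norms in the second identity gives
$$(\pm\ell^3)^{\delta}=\big(k\,h\cdot(h\circ w_\ell)\big)^2 .$$
Since $\delta$ is odd, the left side is not a square in $\mathbb Q$, and hence not in $\mathbb Q(E)$. This is a contradiction. ∎

Now let $N$ be a product of two distinct primes. Write $N=pq$ with $\varepsilon_p=-1$ and $\varepsilon_q=1$; if $N$ is even, then $q=2$. We have $P_N=P_p+P_q$ and $2P_q=0$. Lemma 5 with $(\ell,m)=(q,p)$ gives
$$16\nmid(q-1)(p+1). \tag{3}$$
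With $(\ell,m)=(p,q)$ it gives
$$16\mid(p-1)(q+1)\quad\Longrightarrow\quad \frac{(p-1)(q+1)}8\,P_p\ne0. \tag{4}$$

**The case of odd $q$.** The involution $w_p$ fixes every half of $P_p$ on $E$. By Lemmas 3 and 2(b), $-p$ is a square modulo $q$. By Proposition 4(c), $p$ is not. Hence $q\equiv3\pmod4$.

Next, (3) excludes $p\equiv7\pmod8$. Since $a_q=-1$, relation (2) gives $(q+1)P_p=0$. So (4) excludes $p\equiv1\pmod8$.

**The case $q=2$.** By Proposition 4(b), $-2$ is not a square modulo $p$. Neither is $-1$. Otherwise we could solve $(2a-1)^2+1=-2pb$, and
$$\begin{pmatrix}2a&b\\2p&2-2a\end{pmatrix}$$
would represent $w_2$. This matrix has trace $2$ and determinant $2$, so it fixes a point of the upper half-plane, contrary to Proposition 4(a). Hence $p\equiv7\pmod8$, and (3) gives $p\equiv7\pmod{16}$.

This completes the proof of Theorem 1. ∎

## 6. Complements: proof of Theorem 2

### Part 1

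Here $N$ is arbitrary. Every parametrization factors through the optimal one, so we may assume that $E$ is optimal. Let $\Phi(z)=2\pi i\int_{i\infty}^zf(\tau)\,d\tau\in\mathbb C$, so that $\Phi(0)=L(E,1)$. The Hecke relation at $2$ is
$$\Phi(z/2)+\Phi\big((z+1)/2\big)+\Phi(2z)=a_2\Phi(z), \tag{5}$$
with the term $\Phi(2z)$ omitted if $N$ is even. Suppose $\Phi(0)=0$. Then (5) gives $\Phi(1/2)=0$.

The real locus $X(\mathbb R)$ is a disjoint union of circles, and each circle contains a cusp. Indeed, a noncuspidal real point lifts to a solution of $\sigma\bar z=z$ with $\sigma\in\Gamma_0(N)\operatorname{diag}(-1,1)$. Clearing denominators and taking imaginary parts shows that $\operatorname{tr}\sigma=0$. So $\sigma$ has eigenvalues $\pm1$, and the geodesic $\sigma\bar z=z$ has endpoints in $\mathbb P^1(\mathbb Q)$.

The cusps therefore cut $X(\mathbb R)$ into arcs. The two arcs at $\infty$ are the images of the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=\frac12$, which contain no elliptic points since $N>3$. The integral of $f\,dz$ vanishes along both.

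The real cusps are those of type $m$ with $\gcd(m,N/m)\le2$. They form one orbit under the group generated by $W$ and, if $4\mid N$, by $s$. This group commutes with $c$ and preserves $f\,dz$ up to sign. So the integral of $f\,dz$ vanishes along every arc.

Each circle thus maps to a component of $E(\mathbb R)$ with degree $0$. A general point of $E(\mathbb R)$ then has an even number of real preimages. Its nonreal preimages come in conjugate pairs, so $\delta$ is even, a contradiction.

Hence $L(E,1)\ne0$. By Kolyvagin's theorem [KL], this implies that $E(\mathbb Q)$ is finite. ∎

### Part 2

If $16\nmid(p-1)(q+1)$, the congruences of Theorem 1 force $p\equiv q\equiv3\pmod8$.

Otherwise (4) gives $2P_N=2P_p\ne0$. Evaluating (5) at the cusps shows that $3-a_2=\#E(\mathbb F_2)\le5$ kills every $P_d$. Since $P_q$ has order $2$, it follows that $P_N$ has order $4$. By Proposition 4(c), $P_N\in E^0$ and $P_q=P_N-P_p\notin E^0$. So $E(\mathbb Q)$ contains $\mathbb Z/4\times\mathbb Z/2$, and $E$ has a model
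$$y^2=x(x+a^2)(x+b^2),\qquad j=\frac{2^8(a^4-a^2b^2+b^4)^3}{(ab)^4(a^2-b^2)^2},$$
with coprime integers $a>b>0$.

An odd prime is bad exactly when it divides $ab(a^2-b^2)$. So the odd prime factors of this number are $p$ and $q$. Since $j$ is integral at $2$, we have $8\nmid ab$ and $32\nmid a^2-b^2$.

If $a$ and $b$ are both odd, replace the pair by $(a+b)/2,\ (a-b)/2$. This does not change the odd part of $ab(a^2-b^2)$. Now $a,b,a-b,a+b$ are pairwise coprime, $8\nmid ab$, and $a+b>1$ is odd. So two of $a,b,a-b$ lie in $\{1,2,4\}$. This leaves
$$(a,b)=(2,1),\ (4,1),\ (3,2),\ (4,3),\ (5,4).$$
The first pair gives only one odd prime. The others give $pq=15$ or $21$. ∎

### Part 3

Let $N=4p^b$ with $b\ge2$. Let $\chi$ be the Legendre symbol modulo $p$ and $G$ its Gauss sum, so that $G^2=\pm p$. Put
$$\psi(z)=\sum_{j\bmod p,\ \chi(j)=1}\varphi(z+j/p).$$
If $\gamma\in\Gamma_0(N)$ has lower right entry $k$, then $\gamma z+j/p$ is $\Gamma_0(N)$-equivalent to $z+jk^2/p$, because $p^2\mid N$. So $\psi$ is a holomorphic map $X\to E$. Since $a_n=0$ for $p\mid n$, its derivative is $2\pi i\,g$, where
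$$g=\tfrac12(-f+Gf_\chi),\qquad f_\chi=\sum\chi(n)a_ne^{2\pi inz}.$$

The endomorphism $\psi_*\varphi^*$ of $E$ is multiplication by $\delta\langle g,f\rangle/\langle f,f\rangle$. The normalized eigenform $f_\chi$ is either orthogonal to $f$ or equal to it. In the first case the multiplier would be $-\delta/2$, which is not an algebraic integer. So it is $\delta(-1+G)/2$. Thus $E$ has complex multiplication by an order of odd discriminant $D$ in $\mathbb Q(\sqrt{-p})$.

The CM discriminants that occur over $\mathbb Q$ are [Si, Appendix A, §3]
$$-3,-4,-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163.$$
If $D\neq-7$, then $2$ is inert in the order. The quotient of $E$ by its rational point of order $2$ then has CM discriminant $4D$, which forces $D=-3$. Since $E$ has a rational point of order $2$, it is therefore a quadratic twist of $X_0(49)$ or of the curve $y^2=x^3+1$ of conductor $36$.

The twisting character is unramified outside $2p$. These two curves and $E$ all have conductor exponent at most $2$ at the prime $2$. So the character is tame at $2$ and, being quadratic, unramified there. It is therefore $1$ or $\chi$. Twisting by the CM character $\chi$ preserves the isogeny class, and $N$ is even, so $N=36$. ∎
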